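\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[all]{xy}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\DA}{\mathcal{D}_{\A^1}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Lx}{L^{\times}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
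\newtheorem{example}[equation]{Example}

\begin{document}
\title[A short proof of equivariant cancellation]{A short proof of equivariant cancellation for motivic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Cancellation Theorem of Heller, Voineagu and {\O}stv{\ae}r for Bredon motivic cohomology over a perfect field. The homotopy invariance of equivariant Nisnevich cohomology, on which it rests, is deduced from one excision statement for the affine line.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Two theorems of Voevodsky make the theory of motives over a perfect field workable. One says that a homotopy invariant presheaf with transfers has homotopy invariant Nisnevich cohomology \cite{V:pth}. The other says that suspension by $\G_m$ can be cancelled \cite{V:can}. Heller, Voineagu and {\O}stv{\ae}r \cite{HVO} built a Bredon motivic cohomology out of equivariant finite correspondences, and their main result is the following version of the second theorem.

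\begin{theorem}[Equivariant Cancellation]\label{thm:main}
Let $k$ be a perfect field of characteristic different from $2$, let $G=\Z/2$, and let $X$ and $Y$ be smooth $G$-schemes over $k$. Let $\G$ be either $\G_m$ with trivial action or $\G_m^\sigma$, which is $\G_m$ with the action $x\mapsto x^{-1}$. Then suspension by $\G$ is an isomorphism
$$
H^{n}_{GNis}(X,C_*\Z_{tr,G}(Y)) \xrightarrow{\ \cong\ } H^{n}_{GNis}(X\wedge \G, C_*\Z_{tr,G}(Y\wedge \G))
$$
for every $n$.
\end{theorem}

Our aim is to prove this theorem directly. The argument of \cite{HVO}, which is the only one we know in the literature, passes through relative Picard groups, Suslin homology of curves, standard triples and their splittings, injectivity for semilocal schemes, and contractions along smooth divisors. We need none of these, and no presentation lemma or general position argument takes their place. We also do not assume Voevodsky's two theorems, which are the case of the trivial group below. Our inputs are standard algebraic geometry and homological algebra, together with the general facts on the topology stated in Section \ref{sec:nis}.

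The main saving is in the proof of homotopy invariance. The lowest obstruction to it is a sheaf which vanishes at generic points. Choose a nonzero stalk of least codimension. A section near this point has smooth support, so it can be transplanted to a product $B\times L$, with $L$ a line, where it is supported on $B\times 0$. We then treat $L$, rather than the original $\A^1$, as the homotopy parameter, and excision along $0\in L$ shows that the section vanishes. Excision itself reduces to linear interpolation between monic polynomials.

We next cancel the Thom sphere of $L$ by means of a trace on correspondences. The case of $\G_m^\sigma$ follows formally, because it is a tensor factor of the Thom sphere of the sign representation. Only this last step uses that $G$ has order two, and so we obtain the following as well. Part (1) is the homotopy invariance theorem of \cite{HVO}. We write $T^V=V/(V-0)$.

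\begin{theorem}\label{thm:general}
Let $k$ be perfect and let $G$ be a finite group of order invertible in $k$ whose irreducible representations over $k$ are one-dimensional.
\begin{enumerate}
\item If $F$ is a homotopy invariant presheaf with equivariant transfers, then so is $H^n_{GNis}(-,F_{GNis})$ for every $n$.
\item For smooth $G$-schemes $X$, $Y$ and a finite dimensional representation $V$,
$$
H^{n}_{GNis}(X,C_*\Z_{tr,G}(Y)) \cong H^{n}_{GNis}(X\wedge T^V, C_*\Z_{tr,G}(Y\wedge T^V)).
$$
\end{enumerate}
\end{theorem}

There is a second reason for changing the route. Injectivity for semilocal schemes is known to fail equivariantly, see \cite[Remark 6.3]{HRO} and \cite{B:gabber}, and sheafification can change the sections of a homotopy invariant presheaf with transfers over $\G_m^\sigma$. Thus \cite[Theorems 7.13 and 8.20]{HVO}, in the numbering of the arXiv version, do not hold as stated. See Examples \ref{ex:inj} and \ref{ex:Gm}. The present proof uses neither statement.

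Several ideas below come from earlier work. Cutting a correspondence by a divisor of large degree, and then using the symmetry of the sphere, is Voevodsky's method \cite{V:can}. We use it on chains as in \cite{Suslin} and \cite{HVO}; Bachmann \cite{B:can} gives an abstract form. Garkusha and Panin \cite{GP} prove \'etale excision by constructing correspondences between pairs, and we follow this plan. The closest precedent for our homotopy invariance argument is Druzhinin's nonequivariant proof over arbitrary fields \cite{Dru}. He first treats supports which are finite over a henselian base, as we do in Corollary \ref{cor:exc}, and then applies a moving lemma for compactified homotopies. Lemma \ref{lem:detect} makes moving unnecessary for us. A related vanishing criterion, for $\Z/2$-equivariant motivic spectra over infinite fields, is derived in \cite{B:gabber} from an equivariant Gabber lemma; see also \cite{Bel}. The square relating $\G_m^\sigma$ to the sign representation is taken from \cite[Section 9]{HVO}, compare \cite{HKO}.

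The paper is organized as follows. Section \ref{sec:nis} contains the vanishing criterion for sheaves and Section \ref{sec:tr} the formalism of transfers. Excision is proved in Section \ref{sec:exc}, homotopy invariance in Section \ref{sec:hi}, and cancellation in Section \ref{sec:can}.

\medskip
\textbf{Notations and conventions.} We fix $k$ and $G$ as in Theorem \ref{thm:general}. Smooth $G$-schemes are separated and of finite type over $k$, and they form the category $G\Sm/k$. Every $k[G]$-module is graded by the characters of $G$. We call an eigenvector \textit{homogeneous} and its character its \textit{weight}. Homogeneous elements lift to homogeneous elements along equivariant surjections. A finite dimensional representation is identified with its affine space. The letter $L$ always denotes a one-dimensional representation, $t$ is its coordinate, $\chi$ is the weight of $t$, and $\Lx=L-0$. The action on $\A^1$ is trivial.

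\section{Equivariant Nisnevich topology}\label{sec:nis}

In this section we recall the topology and give a criterion for a sheaf to vanish.

\subsection{Descent and points}
A cartesian square in $G\Sm/k$
\begin{equation}\label{eqn:sq}
\vcenter{\xymatrix{B\ar[r]\ar[d] & Y\ar[d]\\ A\ar[r] & X}}
\end{equation}
is \textit{distinguished} if $A\to X$ is an open embedding and $Y\to X$ is \'etale and an isomorphism over $(X-A)_{red}$. These squares generate the equivariant Nisnevich topology. For a complex of presheaves $K$ we write $H^n_{GNis}(X,K)$ for the hypercohomology of its sheafification. Call $K$ \textit{local} if $K(\emptyset)$ is acyclic and $K$ takes distinguished squares to homotopy cartesian squares. We use two general facts.
\begin{enumerate}
\item[(N1)] The distinguished squares form a complete, regular and bounded cd-structure, and $X$ has cohomological dimension at most $\dim X$ \cite[Section 2.1]{HKrO}. Consequently $H^nK(X)=H^n_{GNis}(X,K)$ for every local complex $K$, by \cite{V:cd} and \cite[Theorem 3.4]{CHSW}.
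\item[(N2)] A \textit{neighborhood} of an orbit $Gx\subseteq X$ is an equivariant \'etale map to $X$ with an equivariant section over $Gx$. The limit of the affine neighborhoods is $X^h_{Gx}=\coprod_{x'\in Gx}\spec\OO^h_{X,x'}$. The stalks $F\mapsto F(X^h_{Gx})$ form a conservative family of points \cite[Section 2.2]{HKrO}.
\end{enumerate}
Here and below, presheaves are evaluated on cofiltered limits of affine smooth $G$-schemes by taking colimits. The result depends only on the limit $G$-scheme over $k$. We call $X^h_{Gx}$ a \textit{henselian $G$-scheme}, and a \textit{generic orbit} if $x$ is a generic point of $X$. A \textit{local equivalence} is a map of complexes which is a quasi-isomorphism on all stalks.

\begin{lemma}\label{lem:coord}
Let $x$ be a point of codimension $d$ in a smooth $G$-scheme $X$. There are a smooth $G$-scheme $Z$, a generic point $\zeta\in Z$ and a representation $V$ of dimension $d$ such that $X^h_{Gx}\cong (Z\times V)^h_{G(\zeta,0)}$.
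\end{lemma}
\begin{proof}
Write $X^h_{Gx}=\spec R$, let $\mathfrak m$ be the Jacobson radical of $R$, and let $\kappa=R/\mathfrak m$. Since $G$ is transitive on $\spec\kappa$, the nonzero homogeneous elements of $\kappa$ are units. Hence $\mathfrak m/\mathfrak m^2$ has a homogeneous $\kappa$-basis, which we lift to homogeneous $t_1,\dots,t_d\in\mathfrak m$. As $k$ is perfect, the field $\kappa^G$ has a separating transcendence basis. Lift it to $a_1,\dots,a_r\in R^G$ and put $k_0=k(a_1,\dots,a_r)\subseteq R$.

The algebra $\kappa$ is finite \'etale over $\kappa^G$, hence over $k_0$, so the $da_i$ and $dt_j$ form a basis of $\Omega_{R/k}$. Therefore $R$ is finite \'etale over the henselization $R_0$ of $k_0[t_1,\dots,t_d]$ at the origin. The identity of $\kappa$ lifts to an $R_0$-isomorphism $R\cong\kappa\otimes_{k_0}R_0$, which is unique and so equivariant. Take for $Z$ the smooth locus of the closure of $Gx$, and $V=\spec k[t_1,\dots,t_d]$.
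\end{proof}

\subsection{A vanishing criterion}

\begin{lemma}\label{lem:detect}
Let $N$ be a sheaf of abelian groups on $G\Sm/k$ which vanishes on generic orbits. Suppose that
$$
N(B\times L)\to N(B\times\Lx)\oplus N(B\times 0)
$$
is injective for every smooth $G$-scheme $B$ and every $L$. Then $N=0$.
\end{lemma}
\begin{proof}
By the support of a section we mean the closure of the set of points where its germ is nonzero. A neighborhood of $Gy$ has an equivariant section over a dense open subset of $\overline{Gy}$. So if the germ at $y$ vanishes, the germs vanish on such a subset. It follows that a section has nonzero germ at each generic point of its support.

Suppose that $N\neq0$. Let $d\geq1$ be the least codimension of a point, in any smooth $G$-scheme, at which $N$ has a nonzero stalk. Then all supports have codimension at least $d$. By Lemma \ref{lem:coord} there are a neighborhood $U\to Z\times V$ of an orbit $G(\zeta,0)$, with $\zeta$ generic and $\dim V=d$, and a section $\alpha\in N(U)$ whose germ at this orbit is nonzero. The points of the orbit are generic points of the support of $\alpha$. After shrinking $U$ and $Z$ around the orbit, we may therefore assume that the preimage of $Z\times 0$ in $U$ contains the support and maps isomorphically to $Z\times0$. Then $\alpha$ glues with $0\in N(Z\times(V-0))$ to a section $\beta\in N(Z\times V)$.

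Write $V=V'\oplus L$. The section $\beta$ vanishes on $Z\times V'\times\Lx$. Its restriction to $Z\times V'\times 0$ is supported in $Z\times0$, which has codimension $d-1$ there. The support of this restriction is thus nowhere dense in $Z$, and we remove it from $Z$. The hypothesis for $B=Z\times V'$ now gives $\beta=0$, a contradiction.
\end{proof}

\section{Presheaves with equivariant transfers}\label{sec:tr}

In this section we set up the categories in which we work. The additive category $G\Cor_k$ has the smooth $G$-schemes as objects and the groups $\Cor_k(X,Y)^G$ of invariant finite correspondences as morphisms. A presheaf with equivariant transfers is an additive presheaf on $G\Cor_k$. From now on a \textit{complex} is a complex of such presheaves, and $\DD$ is their unbounded derived category.

We write $X$ for the representable presheaf $\Z_{tr,G}(X)$. These presheaves are compact projective generators, and $\DD$ has a tensor product with $X\otimes Y=X\times Y$. If $E$ is a bounded complex in $G\Cor_k$, then $-\otimes E$ has the right adjoint $K\mapsto K^E$, where $K^E(X)=\Hom^\bullet(X\otimes E,K)$. For a smooth invariant subscheme $X'\subseteq X$ we write $X/X'$ for the cone of $X'\to X$. It is quasi-isomorphic to the quotient presheaf.

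Let $\EE_{Nis}\subseteq\DD$ be the localizing subcategory generated by the cones of the maps $Y/B\to X/A$ coming from distinguished squares \eqref{eqn:sq}. Let $\EE_{\A^1}$ be the one generated by the cones of the projections $X\times\A^1\to X$. Both are tensor ideals. The right orthogonal of $\EE_{Nis}$ consists of the local complexes. That of $\EE_{\A^1}$ consists of the \textit{homotopy invariant} complexes, meaning those for which $K\to K^{\A^1}$ is a quasi-isomorphism. Put
$$
\DA=\DD/\EE_{\A^1},\qquad \DM=\DD/\langle\EE_{\A^1},\EE_{Nis}\rangle .
$$
Scalar multiplication contracts a representation $V$ equivariantly. Hence $V\cong\spec k$ in $\DA$, and $F(X\times V)=F(X)$ for any homotopy invariant presheaf $F$.

\begin{lemma}\label{lem:R}
Every complex $K$ admits a map $K\to\RR K$ to a local complex, with cone in $\EE_{Nis}$. This map is a local equivalence, and $H^n\RR K(X)=H^n_{GNis}(X,K)$.
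\end{lemma}
\begin{proof}
The first assertion is Bousfield localization at a set of compact objects \cite[Section 1]{Neeman}. By (N1) and (N2), the rest follows if $Y/B\to X/A$ is a local equivalence for each square \eqref{eqn:sq}.

Let $S$ be a henselian $G$-scheme. A basis of $\Cor_k(S,X)/\Cor_k(S,A)$ is given by the integral closed subschemes $C\subseteq S\times X$ which are finite and surjective over a component of $S$ and not contained in $S\times A$. Such a $C$ is local and henselian, with closed point over $X-A$. So $C\to X$ lifts uniquely to $Y$, and this gives a basis element of $\Cor_k(S,Y)/\Cor_k(S,B)$. The same uniqueness, applied to a basis element of the latter group, shows that it is the lift of its image. The two bases are therefore isomorphic $G$-sets. Passing to orbit sums gives the claim.
\end{proof}

As usual $C_*K$ is the direct sum total complex of $n\mapsto K(\Delta^n\times-)$, where $\Delta^n$ is the algebraic simplex.

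\begin{lemma}\label{lem:C}
The complex $C_*K$ is homotopy invariant and $K\to C_*K$ has cone in $\EE_{\A^1}$. Hence $\Hom_{\DA}(-,K)=\Hom_{\DD}(-,C_*K)$.
\end{lemma}
\begin{proof}
The subdivision of the prisms $\Delta^n\times\A^1$ gives homotopy invariance, as in \cite[Lecture 2]{MVW}. The quotient $C_*K/K$ is filtered by shifts of the complexes $Q=K^{\A^n}/K$. Scalar multiplication on $\A^n$ gives a map $Q\to Q^{\A^1}$, that is $Q\otimes\A^1\to Q$, whose two ends are zero and the identity. Thus $Q=0$ in $\DA$.
\end{proof}

\section{Excision on the affine line}\label{sec:exc}

In this section we prove the geometric statement behind homotopy invariance. Let $S$ be a smooth affine $G$-scheme and put $U=S\times L$. Let $z\in\OO(S)[t]$ be monic, of positive degree and of weight $\chi$, and let $Z\subseteq U$ be its zero scheme. In the applications either $z=t$ or $L=\A^1$.

A \textit{neighborhood of $Z$} is an equivariant \'etale map $e:Y\to U$, with $Y$ affine, such that $e^{-1}(Z)\to Z$ is an isomorphism. We identify $e^{-1}(Z)$ with $Z$ and write $y=e^*t$, $Y'=Y-Z$ and $U'=U-Z$. The limit $U^h$ of these neighborhoods is the henselization of $U$ along $Z$, since a nonequivariant neighborhood is dominated by the fiber product of its translates.

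\begin{definition}
A complex $K$ is \textit{excisive} if for all $S$, $L$ and $z$ the square
\begin{equation}\label{eqn:exc}
\vcenter{\xymatrix{K(U)\ar[r]\ar[d] & K(U-Z)\ar[d]\\ K(U^h)\ar[r] & K(U^h-Z)}}
\end{equation}
is homotopy cartesian.
\end{definition}

By passage to the limit, the same then holds when $S$ is a henselian $G$-scheme. Local complexes are excisive, and so is the cone of a map of excisive complexes.

\subsection{Monic polynomials}
Let $X$ be a smooth affine $G$-scheme with an equivariant map to $S$, and let $X'\subseteq X$ be an invariant open. An equivariant correspondence $X\to Y$ which carries $X'$ into $Y'$ induces a map $X/X'\to Y/Y'$. This map is chain homotopic to zero if the correspondence factors through $Y'$.

A monic homogeneous $P\in\OO(X)[t]$ has weight $\chi^{\deg P}$. Its zero scheme in $X\times_SU$ is invariant, and finite and flat over $X$, so it defines $[P]\in G\Cor_k(X,U)$. We have $[PQ]=[P]+[Q]$, and $[P]$ carries $X'$ into $U'$ if $P$ has no zero on $X'\times_SZ$.

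\begin{lemma}\label{lem:poly}
Let $P_0,P_1\in\OO(X)[t]$ be monic and homogeneous, without zeros on $X'\times_SZ$. Suppose that $P_1=wP_0$ in $\OO(X)[t]/(z)$, where $w$ is a unit of this ring of weight $\chi^{\deg P_1-\deg P_0}$. Then $[P_0]$ and $[P_1]$ induce the same map $X/X'\to U/U'$ in $\DA$.
\end{lemma}
\begin{proof}
Take a large $n\equiv\deg P_1$ modulo $|G|$. Choose monic $Q_i$ of degree $n-\deg P_i$ with $Q_0\equiv w$ and $Q_1\equiv 1$ modulo $z$. The leading term of $Q_i$ has the same weight as its prescribed residue, so we may replace $Q_i$ by its component of that weight. The polynomial
$$
(1-\lambda)P_0Q_0+\lambda P_1Q_1\in\OO(X\times\A^1)[t]
$$
is monic, homogeneous, and congruent to $P_1$ modulo $z$. It is therefore a homotopy of maps of pairs from $[P_0]+[Q_0]$ to $[P_1]+[Q_1]$. Finally, the $[Q_i]$ factor through $U'$.
\end{proof}

The next lemma replaces the \'etale map $e$ by a finite one. Its proof combines the argument used to contract components of a relative curve \cite[Section 6.7]{BLR} with Nagata's change of variables. We identify $S$-maps to $U$ with functions.

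\begin{lemma}\label{lem:finite}
Every neighborhood $Y$ of $Z$ contains an invariant affine open $Y_1\supseteq Z$ with a finite flat equivariant $S$-map $\phi:Y_1\to U$ such that $\phi\equiv y$ modulo $z(y)^2$.
\end{lemma}
\begin{proof}
Embed $Y$ as an invariant closed subscheme of $S\times V$ for some representation $V$. Let $\overline Y$ be its closure in $S\times\P(V\oplus1)$ and let $\mathcal I$ be the ideal of $(\overline Y-Y)_{red}$. Being finite over $S$, the scheme $Z$ is closed in $\overline Y$, where it is a Cartier divisor. Consider the exact sequences
$$
0\to\mathcal I((m-1)Z)\to\mathcal I(mZ)\to\OO_Z(mZ)\to0 .
$$
Since $Z$ is affine, the maps $H^1(\overline Y,\mathcal I((m-1)Z))\to H^1(\overline Y,\mathcal I(mZ))$ are onto. These are noetherian $\OO(S)$-modules, so the maps are bijective for large $m$. Fix such an $m\equiv1$ modulo $|G|$. The generator $z(y)^{-m}$ of $\OO_Z(mZ)$ then lifts to a section $s$ of $\mathcal I(mZ)$ of weight $\chi^{-1}$.

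The sections $1$ and $s$ of $\OO(mZ)$ have no common zero, so they define a proper map $\overline Y\to\P^1_S$. Let $Y_1$ be the open set where $s$ generates $\OO(mZ)$. Then $Z\subseteq Y_1\subseteq Y$, and $\psi=1/s:Y_1\to U$ is proper and equivariant. As $Y_1$ is quasi-affine, $\psi$ is finite and $Y_1$ is affine. The function $\psi$ is divisible by $z(y)$.

On $Y_1$ there is an equation $y^n+c_1(\psi)y^{n-1}+\dots+c_n(\psi)=0$, where the $c_i$ are polynomials over $\OO(S)$. Put $\phi=y+\psi^r$, where $r\equiv1$ modulo $|G|$ exceeds $1$ and all $\deg c_i$. Substituting $y=\phi-\psi^r$ shows that $\psi$ is integral over $\OO(S)[\phi]$. Hence $\phi$ is finite. It is flat because $Y_1$ and $U$ are smooth curves over the regular scheme $S$.
\end{proof}

\subsection{The excision theorem}

\begin{theorem}\label{thm:exc}
Every homotopy invariant complex is excisive.
\end{theorem}
\begin{proof}
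We may assume that $G$ permutes the components of $S$ transitively. For homotopy invariant $K$ we must show that $\Hom_{\DA}(U/U',K)$ maps bijectively to the colimit of the groups $\Hom_{\DA}(Y/Y',K)$. It suffices to consider neighborhoods $Y$ which carry a map $\phi:Y\to U$ as in Lemma \ref{lem:finite}. Since $\phi(Z)\subseteq Z$, the transpose of the graph of $\phi$ gives a map $\phi^t:U/U'\to Y/Y'$. We prove that in $\DA$
\begin{enumerate}
\item[(a)] $e\circ\phi^t$ is the identity of $U/U'$;
\item[(b)] for some smaller neighborhood $Y_0\subseteq Y$, the map $\phi^t\circ e:Y_0/Y_0'\to Y/Y'$ is the one induced by the inclusion.
\end{enumerate}
These give injectivity and surjectivity respectively.

(a) Write $U\times_SU=\spec\OO(U)[t]$, with $u$ the coordinate on the first factor. The correspondence $e\circ\phi^t$ is the cycle of the $\OO(U)[t]$-module $\OO(Y)$, on which $u$ acts by $\phi$ and $t$ by $y$. So it equals $[P]$, where $P$ is the characteristic polynomial of $y$ on the projective $\OO(U)$-module $\OO(Y)$. This polynomial is monic and homogeneous, and it generates the zeroth Fitting ideal of $\OO(Y)$ over $\OO(U)[t]$. Modulo $z=z(t)$ the module becomes
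$$
\OO(Y)/(z(y))=\OO(Z)=\OO(U)[t]/(z,t-u).
$$
Fitting ideals commute with base change, so $P$ and $t-u$ generate the same ideal of $\OO(U)[t]/(z)=\OO(Z)[u]$. As $t-u$ is not a zero divisor there, $P=w(t-u)$ for a unique unit $w$, which necessarily has weight $\chi^{\deg P-1}$. Lemma \ref{lem:poly} gives $[P]=[t-u]$, the identity.

(b) Write $\phi-y=z(y)^2h$ and $z(y)-z(t)=(y-t)q$. In $\OO(Y)[t]/(z)$ we have
$$
t-\phi=w\,(t-y),\qquad w=1+q\,z(y)\,h,
$$
and $w$ is invariant. The zero locus of $w$ in $Y\times_SZ$ has closed image in $Y$, and this image misses $Z$. Also $\phi$ is \'etale along $Z$, where $d\phi=dy$. Choose an invariant affine open $Y_0\supseteq Z$ over which $w$ is a unit and on which $\phi$ is \'etale. The displayed equation shows that $\phi^{-1}(Z)\cap Y_0=Z$, and Lemma \ref{lem:poly} shows that $e$ and $\phi$ induce the same map $Y_0/Y_0'\to U/U'$.

It remains to compute $\phi^t\circ\phi$, the cycle of $Y_0\times_{\phi,U,\phi}Y$. Since $\phi$ is \'etale on $Y_0$, the graph of the inclusion is open and closed in this scheme. If a geometric point $(y_0,y_1)$ of the scheme has $y_1\in Z$, then $\phi(y_0)=\phi(y_1)\in Z$, so $y_0\in Z$ and $y_0=y_1$. The complement of the graph thus factors through $Y'$ and contributes zero.
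\end{proof}

\begin{corollary}\label{cor:exc}
Let $D$ be an excisive complex with acyclic stalks.
\begin{enumerate}
\item If $J$ is a generic orbit, then $D(J\times L)\to D(J\times\Lx)$ is a quasi-isomorphism and $D(J\times\A^1)$ is acyclic.
\item If the presheaf $H^{n-1}D$ is homotopy invariant and $S$ is a henselian $G$-scheme, then $H^nD(S\times L)\to H^nD(S\times\Lx)$ is injective.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Take $S=J$ in \eqref{eqn:exc}. Then $U^h$ is a finite disjoint union of henselian $G$-schemes. The scheme $U^h-Z$ is the limit of the schemes of generic points of the curves $Y$, and these are finite disjoint unions of generic orbits. So $D$ is acyclic on both, and $D(U)\to D(U-Z)$ is a quasi-isomorphism. The case $z=t$ is the first claim. For $L=\A^1$ we may take for $Z$ any nonempty finite invariant set of closed points. In the limit, $D(J\times\A^1)$ is quasi-isomorphic to the value of $D$ on a generic orbit.

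(2) Take $z=t$. Then $U^h$ is the henselization of $S\times L$ at the closed orbit of $S\times0$, so $D(U^h)$ is acyclic. The square \eqref{eqn:exc} gives an exact sequence
$$
H^{n-1}D(U')\oplus H^{n-1}D(U^h)\to H^{n-1}D(U^h-Z)\to H^nD(U)\to H^nD(U').
$$
The first arrow is onto by Theorem \ref{thm:exc}, applied to the presheaf $H^{n-1}D$.
\end{proof}

\section{Homotopy invariance of cohomology}\label{sec:hi}

In this section we apply Lemma \ref{lem:detect} twice, first to prove homotopy invariance and then to show that $\RR$ commutes with looping by a Thom sphere.

\subsection{Proof of homotopy invariance}
In view of Lemma \ref{lem:R}, the following contains Theorem \ref{thm:general}(1).

\begin{theorem}\label{thm:hi}
If $K$ is a homotopy invariant complex, then so is $\RR K$.
\end{theorem}
\begin{proof}
The hypercohomology spectral sequence converges by (N1), so we may assume that $K$ is a presheaf $F$ in degree zero. The cone $D$ of $F\to\RR F$ has acyclic stalks, and it is excisive by Theorem \ref{thm:exc}. The zero section of $L$ splits $(\RR F)^L$ as $\RR F\oplus M_L$. The complex $M_L$ is local and has no cohomology in negative degrees. Since $F^L=F$, we have
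$$
H^nM_L(X)=\ker\big(H^nD(X\times L)\to H^nD(X\times0)\big).
$$

We show by induction on $n$ that $H^nM_{\A^1}=0$. Suppose this is known in degrees $q<n$. For such $q$ the presheaf $H^qD$ is homotopy invariant, and so $H^qM_L=0$ for every $L$. Thus $H^nM_L$ is the lowest cohomology presheaf of a local complex, and (N1) shows that it is a sheaf. We claim that
\begin{equation}\label{eqn:inj}
H^nD(X\times L)\to H^nD(X\times\Lx)\oplus H^nD(X\times0)
\end{equation}
is injective for every smooth $G$-scheme $X$. Indeed, an element of the kernel is a section of the sheaf $H^nM_L$ over $X$, and all of its germs vanish by Corollary \ref{cor:exc}(2).

Now let $N=H^nM_{\A^1}$. This sheaf vanishes on generic orbits by Corollary \ref{cor:exc}(1). It satisfies the other hypothesis of Lemma \ref{lem:detect} by \eqref{eqn:inj} for $X=B\times\A^1$. Hence $N=0$.
\end{proof}

It follows that $\RR C_*K$ is right orthogonal to both $\EE_{\A^1}$ and $\EE_{Nis}$. With Lemmas \ref{lem:R} and \ref{lem:C} we obtain, for every complex $K$,
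\begin{equation}\label{eqn:DM}
\begin{aligned}
\Hom_{\DM}(-,K)&=\Hom_{\DD}(-,\RR C_*K),\\
\Hom_{\DM}(X,K[n])&=H^n_{GNis}(X,C_*K).
\end{aligned}
\end{equation}

\subsection{Thom spheres}
Fix $L$, and let $T$ be the cone of the structure map $p:\Lx\to\spec k$, with $\spec k$ in degree zero. In $\DA$ it is isomorphic to $T^L=L/\Lx$.

\begin{proposition}\label{prop:loop}
Let $E$ be a tensor power of $T$.
\begin{enumerate}
\item If $K$ is homotopy invariant, then $K^E\to(\RR K)^E$ is a local equivalence.
\item For every complex $K$, the map $\Hom_{\DA}(E,K)\to\Hom_{\DM}(E,K)$ is bijective.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By Theorem \ref{thm:hi}, the cone of $K\to\RR K$ is homotopy invariant, and it has acyclic stalks. It is enough to show that these two properties pass from any complex $D$ to $D^{\Lx}$, and hence to $D^T$. The first clearly does. For the second, let $N$ be the sheafification of $H^n(D^{\Lx})$. It is homotopy invariant by Theorem \ref{thm:hi}, so $N(B\times L)=N(B\times0)$. For a generic orbit $J$, Theorem \ref{thm:exc} and Corollary \ref{cor:exc}(1) give
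$$
N(J)=H^nD(J\times\Lx)=H^nD(J\times L)=H^nD(J)=0 .
$$
So $N=0$ by Lemma \ref{lem:detect}.

(2) Apply (1) to $C_*K$ and take the stalk at $\spec k$.
\end{proof}

The next two examples, in which $G=\Z/2$, are not used in the proofs. They explain why Lemma \ref{lem:detect} involves $B\times0$, and why we loop by $T$ rather than by $\G_m^\sigma$.

\begin{example}\label{ex:inj}
Let $L$ be the sign representation and let $F$ be the presheaf cokernel of $p$. It is a quotient of $\Z_{tr,G}(\spec k)$ and so is homotopy invariant. The section $1\in F(L)$ vanishes on $\Lx$. It is nonzero at the origin, because invariant zero-cycles on $\Lx$ have even degree. Thus $F(\spec\OO_{L,0})$ does not inject into the generic stalk.
\end{example}

\begin{example}\label{ex:Gm}
Let $F$ be the cokernel of
$$
H_0C_*(\G_m^\sigma-\{1\})\oplus H_0C_*(\G_m^\sigma-\{-1\})\to H_0C_*(\G_m^\sigma).
$$
It is homotopy invariant, and its stalks vanish by the proof of Lemma \ref{lem:R}. For an invariant zero-cycle $c$ on $\G_m^\sigma$, let $\mu(c)\in\Z/2$ be the parity of its multiplicity at $1$. This records the action of $G$ on the fiber of $\OO(c)$ at $1$, so it is unchanged by equivariant homotopies. It is zero if $c$ avoids $1$, and it is the parity of $\deg c$ if $c$ avoids $-1$. Hence $f\mapsto\mu(f(1))-\mu(f(-1))$ is well defined on $F(\G_m^\sigma)$. It is nonzero on the identity, so $F(\G_m^\sigma)\neq0$ although $F_{GNis}=0$.
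\end{example}

\section{Cancellation Theorem}\label{sec:can}

We now cancel $T$, first in $\DA$ and then in $\DM$, and deduce Theorem \ref{thm:main}.

\subsection{Traces}
Let $f\in G\Cor_k(X\times\Lx,Y\times\Lx)$. Write $x$ and $y$ for the coordinates on the source and target copies of $\Lx$. For $m\equiv1$ modulo $|G|$ the functions $x^m-y$ and $x^m-x$ are homogeneous, so their divisors are invariant. For large such $m$ we define
$$
\tr_m(f)=\pi_*\big(f\cdot\dv(x^m-y)-f\cdot\dv(x^m-x)\big),
$$
where $\pi$ is the projection to $X\times Y$. This is a variant of the operation in \cite[Section 4]{V:can}. Each identity below is asserted for all sufficiently large $m\equiv 1$, depending on the correspondences in it. We use finitely many identities at a time and never compare two values of $m$, so we write $\tr$ for $\tr_m$.

\begin{lemma}\label{lem:tr}
The cycle $\tr(f)$ is defined, lies in $G\Cor_k(X,Y)$, and is additive in $f$. Moreover:
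\begin{enumerate}
\item $\tr(g\times1_{\Lx})=0$ for $g\in G\Cor_k(X,Y)$;
\item $\tr(h\circ(1\times p))=(1\times p)\circ h$ for $h\in G\Cor_k(X,Y\times\Lx)$;
\item $\tr(1_W\times f)=1_W\times\tr(f)$ for a smooth $G$-scheme $W$;
\item $\tr((b\times1)\circ f\circ(a\times1))=b\circ\tr(f)\circ a$ for maps $a:X_1\to X$ and $b:Y\to Y_1$ in $G\Sm/k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C$ be a component of $f$, and cover $X$ by finitely many affine opens $\spec R$. Over each of them, the functions $y$ and $y^{-1}$ on $C$ satisfy monic equations over $R[x,x^{-1}]$. For large $m$, the substitution $y=x^m$ turns these into equations of integral dependence over $R$ for $x$ and $x^{-1}$. Hence $C\cap\{y=x^m\}$ is finite over $X$, and so is $C\cap\{x^{m-1}=1\}$. Both intersections are therefore proper, and by dimension their components surject onto components of $X$. This proves the first assertion.

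In (1) the cycle lies in $\{x=y\}$, where the two equations coincide. In (2) the components have the form $C_0\times\Lx$ with $C_0$ a component of $h$, and the two divisors on $C_0\times\Lx$ are finite and flat over $C_0$ of degrees $m$ and $m-1$. Part (3) is compatibility with flat pullback, and (4) for $b$ is the projection formula. Finally, composition with $a$ is the refined Gysin pullback, which commutes with intersection by Cartier divisors and with proper pushforward \cite[Chapter 6]{Fulton}. The resulting equality holds in the top Chow group of a scheme finite over $X_1$, so it is an equality of cycles.
\end{proof}

Let $A$ and $B$ be cochain complexes in $G\Cor_k$, with $B$ bounded, whose differentials are matrices of integer combinations of maps in $G\Sm/k$. Write $\partial$ for the differential of $\Hom^\bullet$. As a graded object $A\otimes T=A\oplus(A\otimes\Lx)[1]$. A graded map $f:A\otimes T\to B\otimes T$ of degree $r$ is thus a $2\times2$ matrix. Its entries include $f_{00}:A\to B$ and $f_{11}:A\otimes\Lx\to B\otimes\Lx$ of degree $r$, and $f_{10}:A\to B\otimes\Lx$ of degree $r+1$. Each has finitely many components, and we set
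$$
\rho(f)=f_{00}-\tr(f_{11})\in\Hom^r(A,B).
$$
Let $\tau$ be the symmetry of $T\otimes T$, and put $f^\tau=(1_B\otimes\tau)(f\otimes1_T)(1_A\otimes\tau)$.

\begin{lemma}\label{lem:rho}
For $f$ as above and a graded map $g:A\to B$ we have
$$
\rho(\partial f)=\partial\rho(f),\qquad \rho(g\otimes1_T)=g,\qquad \rho(f^\tau)=\rho(f)\otimes1_T ,
$$
where $\rho$ always refers to the last factor $T$.
\end{lemma}
\begin{proof}
Let $\epsilon$ be the operator $(-1)^i$ in degree $i$ of $A$ or $B$. The differentials of $A\otimes T$ and $B\otimes T$ are $\left(\begin{smallmatrix}d&\epsilon p\\0&d\end{smallmatrix}\right)$. Hence
$$
(\partial f)_{00}=\partial(f_{00})+\epsilon\,p f_{10},\qquad (\partial f)_{11}=\partial(f_{11})+\epsilon f_{10}\,p .
$$
The trace commutes with $\partial$ by Lemma \ref{lem:tr}(4), and the terms involving $f_{10}$ cancel in $\rho(\partial f)$ by Lemma \ref{lem:tr}(2). The second identity is Lemma \ref{lem:tr}(1). In the diagonal entries of $f^\tau$ the Koszul signs of the two symmetries cancel. These entries are therefore $f_{00}$ and $f_{11}$ tensored with the identity of the middle factor $T$, and the third identity follows from Lemma \ref{lem:tr}(3).
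\end{proof}

\subsection{Cancellation of Thom spheres}

\begin{lemma}\label{lem:sym}
Let $\theta$ be the involution of $T$ induced by $t\mapsto-t$. Then $\tau=1\otimes\theta$ in $\DA$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:loop}(2) it suffices to prove this in $\DM$. There the cover of $L^2-0$ by $L\times\Lx$ and $\Lx\times L$ identifies $T\otimes T\cong T^L\otimes T^L$ with $L^2/(L^2-0)$. The two maps become the linear maps $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. They differ by a product of elementary matrices, so they are joined by a path $\A^1\to GL_2$. The resulting homotopy is equivariant because $G$ acts on $L^2$ by scalars.
\end{proof}

Let $\Delta$ be the complex $\Delta^0\to\Delta^1\to\cdots$ in $G\Cor_k$ whose differentials are the alternating sums of cofaces. For bounded complexes $A$ and $B$ in $G\Cor_k$, Lemma \ref{lem:C} gives
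$$
\Hom_{\DA}(A,B[n])=H^n\Hom^\bullet(A,C_*B)=H^n\Hom^\bullet(\Delta\otimes A,B),
$$
naturally for chain maps in $A$ and $B$. Under this identification the functor $-\otimes T$ is given by $g\mapsto g\otimes1_T$. Indeed, this formula defines a map $C_*B\to(C_*(B\otimes T))^T$ extending the unit $B\to(B\otimes T)^T$, and such an extension is unique in $\DD$ by Lemma \ref{lem:C}.

\begin{proposition}\label{prop:can}
For a smooth $G$-scheme $Y$, the map $C_*Y\to(C_*(Y\otimes T))^T$ is a quasi-isomorphism.
\end{proposition}
\begin{proof}
Over $X$ this is the map $g\mapsto g\otimes1_T$ from $\Hom^\bullet(A,Y)$ to $\Hom^\bullet(A\otimes T,Y\otimes T)$, where $A=\Delta\otimes X$. If $g\otimes1_T=\partial h$, then $g=\partial\rho(h)$ by Lemma \ref{lem:rho}. So the map is injective on cohomology.

Let $f$ be a cocycle in the target. By Lemma \ref{lem:sym}, $f^\tau$ represents the same morphism of $\DA$ as $f\otimes\theta^2=f\otimes1_T$. Hence $f\otimes1_T-f^\tau=\partial h$ for some $h$. Applying $\rho$ gives $f-\rho(f)\otimes1_T=\partial\rho(h)$, which proves surjectivity.
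\end{proof}

Let $\DM^b\subseteq\DM$ be the full subcategory of objects isomorphic to bounded complexes in $G\Cor_k$.

\begin{theorem}\label{thm:can}
For every finite dimensional representation $V$, the functor $-\otimes T^V$ is fully faithful on $\DM^b$.
\end{theorem}
\begin{proof}
Open covers give $T^{V\oplus V'}\cong T^V\otimes T^{V'}$ in $\DM$, so it is enough to treat $T$. By the five lemma it is enough to consider $\Hom_{\DM}(X,Y[n])$ for smooth $G$-schemes $X$ and $Y$. Put $Q=\RR C_*(Y\otimes T)$. The composite
$$
C_*Y\to(C_*(Y\otimes T))^T\to Q^T
$$
is a local equivalence by Propositions \ref{prop:can} and \ref{prop:loop}(1). Its target is local, so by (N1) it induces a quasi-isomorphism $\RR C_*Y\to Q^T$. This map extends the unit. By \eqref{eqn:DM}, its effect on $H^n$ over $X$ is therefore the map $\Hom_{\DM}(X,Y[n])\to\Hom_{\DM}(X\otimes T,Y\otimes T[n])$ given by $-\otimes T$.
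\end{proof}

Together with \eqref{eqn:DM} this proves Theorem \ref{thm:general}(2). One may equally use the projective model of the sphere. Since $\P(V\oplus1)-0$ is a line bundle over $\P(V)$, in $\DM$ we have
\begin{equation}\label{eqn:PV}
T^V\cong\P(V\oplus1)/(\P(V\oplus1)-0)\cong\P(V\oplus1)/\P(V).
\end{equation}

\subsection{The group $G=\Z/2$}
For a smooth $G$-scheme $W$ with a fixed rational point, let $\widetilde W$ be the kernel of the map of presheaves $W\to\spec k$. It is a direct summand of $W$, isomorphic to $W/w$ for any fixed rational point $w$. The smash products in Theorem \ref{thm:main} are $X\otimes\widetilde\G$ and $Y\otimes\widetilde\G$.

\begin{lemma}\label{lem:factor}
For $\G=\G_m$ or $\G_m^\sigma$, there are a one-dimensional representation $L$ and an object $E\in\DM^b$ with $E\otimes\widetilde\G\cong T^L$.
\end{lemma}
\begin{proof}
For $\G_m$ take $L=\A^1$ and $E=(\spec k)[1]$. For $\G_m^\sigma$ let $L$ be the sign representation, and let $P$ be $\P^1$ with the action $x\mapsto x^{-1}$. The coordinate $(x-1)/(x+1)$ identifies $P$ with $\P(L\oplus1)$, so $\widetilde P\cong T^L$ by \eqref{eqn:PV}.

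The map $G\times\A^1\to P$ given by $(g,a)\mapsto ga$ is equivariant, \'etale, and an isomorphism over $\{0,\infty\}$. The preimage of $\G_m^\sigma$ is identified with $G\times\G_m^\sigma$ by $(g,a)\mapsto(g,ga)$. So the left square below is distinguished.
$$
\xymatrix{G\times\G_m^\sigma\ar[r]\ar[d] & G\times\A^1\ar[d]\\ \G_m^\sigma\ar[r] & P}
\qquad\qquad
\xymatrix{G\ar@{=}[r]\ar[d] & G\ar[d]\\ \spec k\ar@{=}[r] & \spec k}
$$
It maps onto the right square, and the kernels form a homotopy cocartesian square in $\DM$. Its upper right corner is $G\otimes\widetilde{\A^1}\cong0$. Hence $\widetilde P\cong E\otimes\widetilde{\G_m^\sigma}$ with $E=\cone(G\to\spec k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $E$ as in Lemma \ref{lem:factor}. By Theorem \ref{thm:can}, the composite of $-\otimes E$ and $-\otimes\widetilde\G$, in either order, is fully faithful on $\DM^b$. In particular $-\otimes E$ is faithful. In the sequence
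\begin{align*}
\Hom_{\DM}(X,Y[n])&\to\Hom_{\DM}(X\otimes\widetilde\G,\,Y\otimes\widetilde\G[n])\\
&\to\Hom_{\DM}(X\otimes\widetilde\G\otimes E,\,Y\otimes\widetilde\G\otimes E[n])
\end{align*}
the composite is therefore bijective and the second map is injective. So the first map is bijective, and by \eqref{eqn:DM} it is the map of the theorem.
\end{proof}

\end{document}
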